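\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sep}{sep}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{\textbf{Smooth approximation of one--sided minimizing CMC hypersurfaces with arbitrary singular sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
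\noindent
We study sets in $\R^{n+1}$ that are critical for the prescribed mean curvature functional and minimize it on one side. For $n+1\le 11$ we prove that the boundary of such a set is, in every relatively compact region, a limit of smoothly embedded hypersurfaces with the same constant mean curvature. Nothing is assumed about the singular set or the tangent cones. In higher dimensions the approximations are smooth outside a set of dimension at most $n-10-\epsilon$. We also show that the tangent cone at an isolated non--touching singularity can have multiplicity--2, which answers a question of Leskas.
\end{abstract}

\section{Introduction}

From ambient dimension $8$ onwards, variational methods can produce singular hypersurfaces of constant mean curvature (CMC). One would like to know whether smooth solutions of the same equation can always be found nearby.

For area minimizers, Hardt and Simon \cite{HS} showed that this is so in $\R^8$. Chodosh, Mantoulidis and Schulze \cite{CMS1,CMS2} reached ambient dimension $10$, and together with Wang \cite{CMSW} they reached dimension $11$. Liu \cite{Liu} extended the Hardt--Simon theorem to stationary one--sided area minimizers with isolated singularities.

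For non--zero mean curvature, Bellettini and Leskas \cite{BL} treated isolated singularities of minimizers. Recently Leskas \cite{Le} obtained smooth approximations of a one--sided minimizer in a small ball around a singular point. He assumes that the point is isolated and that it has a regular tangent cone of multiplicity--1 which itself minimizes on one side. His theorem is proven in $\R^8$, and he indicates its extension to higher dimensions under the same hypotheses. Here we remove all of these hypotheses up to dimension $11$.

\medskip
Let $U\subset\R^{n+1}$ be open and $\lambda\in\R$. For a set $F$ of locally finite perimeter in $U$, let $\mu_F$ be its perimeter measure and $\nu_F$ its inward normal, and put
\[J_\lambda(F;W)=\Per_W(F)-\lambda|F\cap W|,\qquad W\Subset U.\]
We call $A\subset U$ a \emph{one--sided minimizer} in $U$ if $J_\lambda(A;W)\le J_\lambda(F;W)$ whenever $F\subset A$ and $A\setminus F\Subset W\Subset U$. We call $A$ \emph{critical} if
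\[\int\big(\Div_{\partial^*A}X+\lambda X\cdot\nu_A\big)\,d\mu_A=0\qquad\text{for all }X\in C^1_c(U;\R^{n+1}).\]
A cone is \emph{regular} if it is smooth away from its vertex.

\begin{thm}\label{main}
There is an absolute constant $\epsilon>0$ with the following property. Let $A$ be a critical one--sided minimizer of $J_\lambda$ in $U\subset\R^{n+1}$ and let $\Omega\Subset U$ be open. Then there is an increasing sequence $A_j\subset A$ of critical one--sided minimizers of $J_\lambda$ in $\Omega$ such that:
\begin{enumerate}
\item[(i)] $\chi_{A_j}\to\chi_A$ in $L^1(\Omega)$. In $\Omega$, the boundaries $\partial A_j$ are disjoint from $\partial A$ and converge to it as varifolds, and smoothly near its regular points.
\item[(ii)] If $n+1\le11$, then $\partial A_j\cap\Omega$ is smoothly embedded with mean curvature $\lambda$. If $n+1\ge12$, this holds outside a closed set of Hausdorff dimension at most $n-10-\epsilon$.
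\item[(iii)] In any dimension, $\partial A_j\cap\Omega$ is smooth provided that each singular point of $\partial A$ in $\overline\Omega$ is isolated and its varifold tangents are supported on regular cones, with any multiplicity.
\end{enumerate}
\end{thm}

Criticality cannot be dropped, since it passes to the limit in (i). Part (ii) allows touching singularities, non--isolated singularities and tangent cones of higher multiplicity. In dimensions $9$ to $11$ it appears to be new even for two--sided minimizers when $\lambda\ne0$, and for one--sided minimizers when $\lambda=0$. Part (iii) contains the higher dimensional statement of \cite{Le}, because a regular tangent cone of multiplicity--1 is unique \cite{Si83}.

Leskas asked whether a tangent cone at an isolated non--touching singularity must have multiplicity--1. He suggested that two sheets on opposite sides of a minimizing cone might give a counterexample. We carry out this construction, so the multiplicity hypothesis of \cite{Le} is a real restriction already in $\R^8$.

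\begin{thm}\label{example}
For every $\lambda>0$ there is a critical one--sided minimizer of $J_\lambda$ in a ball of $\R^8$ whose boundary is smoothly embedded except at the center, where its varifold tangent is the Simons cone with multiplicity--2.
\end{thm}

The proof of Theorem \ref{main} has two parts. In Section \ref{obst} we use the distance from $\partial A$ to produce a monotone family of obstacle minimizers that stay away from the obstacle. This replaces the singular maximum principle of \cite{Le} and needs no information on the singularities of $\partial A$. In Section \ref{gen} we prove the following.

\begin{thm}\label{generic}
Let $I\subset\R$ and let $E_t$, $t\in I$, be two--sided minimizers of $J_\lambda$ in an open set $\Omega\subset\R^{n+1}$, with boundaries $M_t=\partial E_t\cap\Omega$. Suppose that $E_t\subset E_s$ and $\dist(M_t,M_s)\ge t-s$ for $s<t$. Then for almost every $t\in I$ we have $\sing M_t=\emptyset$ if $n\le10$, and $\cH^{n-10-\epsilon}(\sing M_t)=0$ if $n\ge11$.
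\end{thm}

For $\lambda=0$ this is the conclusion of \cite[Corollary 1.6]{CMSW}, and we follow the strategy of \cite{CMS1,CMS2,CMSW}. The separation of the leaves is played against the dimension of the spine, and cylinders over quadratic cones require a second blow--up. For that blow--up we use the monotonicity formula as in Simon \cite{Si93} and barriers as in Sz\'ekelyhidi \cite{Sz}. Our implementation differs from \cite{CMSW}: one excess is attached to a whole group of leaves, and an explicit barrier absorbs the mean curvature. The result is a short proof that works for every $\lambda$.

\medskip
We do not prove that the $A_j$ can be chosen smooth in every dimension. That statement would include the local smoothing of area minimizing hypersurfaces in $\R^{12}$ and above, which to our knowledge is open; see Remark \ref{twelve}.

\section{Singular obstacle problems}\label{obst}

\subsection{Preliminaries}
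We write $J$ for $J_\lambda$. When two sets are compared, $J$ is evaluated in a common open set that compactly contains the region where they differ. Recall that
\begin{equation}\label{submod}
J(E\cap F)+J(E\cup F)\le J(E)+J(F).
\end{equation}
For a $BV$ function $0\le u\le1$ we set $J(u)=\int|Du|-\lambda\int u$, which equals $\int_0^1J(\{u>\tau\})\,d\tau$. We use freely the standard theory of two--sided minimizers and almost minimizers: compactness, monotonicity, De Giorgi's regularity theorem, the bound $n-7$ on the dimension of the singular set, and the stability inequality \cite{Ma,Si}. The second fundamental form is denoted by $\II$, and $L,c$ denote positive constants that may change from line to line.

We also need the following maximum principle \cite{Wh}.
\begin{itemize}
\item[(MP)] Suppose that a varifold with mean curvature bounded by $|\lambda|$ lies locally on one side of a smooth hypersurface $N$ and touches it. Then, at the contact point, the mean curvature of $N$ towards that side is at most $|\lambda|$.
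\end{itemize}

Let $A$ be as in Theorem \ref{main} and let $M=\spt\mu_A\subset U$. By monotonicity and Allard's theorem, $\reg M=\partial^*A$ is smooth, and $\sing M=M\setminus\partial^*A$ is closed and $\cH^n$--null. We take $A$ open, with $\partial A\cap U=M$. Define
\[\Omega_t=\{\dist(\cdot,\Omega)<t\},\qquad d=\dist(\cdot,\R^{n+1}\setminus A),\qquad A^t=\{d>t\}.\]
Fix $t_0>0$ with $\Omega_{4t_0}\Subset U$ and put $W=\Omega_{3t_0}$.

\subsection{One--sided minimizers and the distance function}
Distance functions were used as barriers for singular minimal hypersurfaces by Ilmanen \cite{Il}. The point of the next lemma is that almost no point of $A$ projects to $\sing M$. This is the Lusin property of Santilli \cite{Sa}; see also \cite{DM}.

\begin{lem}\label{lap}
We have $\Delta d\le-\lambda$ in the sense of distributions in $W\cap\{0<d<t_0\}$.
\end{lem}

\begin{proof}
The function $d$ is locally semiconcave there. Hence it is twice differentiable almost everywhere and the singular part of $\Delta d$ is non--positive. Let $x$ be a point of twice differentiability and let $\pi(x)=x-d\nabla d\in M$ be its nearest point. Let $\kappa_i\ge-1/d(x)$ be the eigenvalues of $-\nabla^2d(x)$ on $\nabla d(x)^\perp$. The remaining eigenvalue is zero.

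For $\delta>0$, the paraboloid through $x$ with normal $\nabla d(x)$ and principal curvatures $\kappa_i+\delta$ lies in $\{d\ge d(x)\}$ near $x$. Its parallel hypersurface through $\pi(x)$ is smooth and touches $M$ from inside $A$. Its inward mean curvature at $\pi(x)$ is
\[H_\delta=\sum_{i=1}^n\frac{\kappa_i+\delta}{1+d(x)(\kappa_i+\delta)} .\]
By (MP), $H_\delta\ge-|\lambda|$. Each summand is at most $1/d(x)$, so letting $\delta\to0$ gives $1+d(x)\kappa_i>0$ for all $i$. Thus $D\pi(x)$ has rank $n$.

Up to a null set, the domain is a countable union of sets on which $\pi$ is Lipschitz. The coarea formula, applied to $\pi$ followed by coordinate projections onto $\R^n$, now shows that the preimage of the $\cH^n$--null set $\sing M$ is Lebesgue null. Finally, if $\pi(x)\in\reg M$, then $\lambda\le H_\delta\le\sum(\kappa_i+\delta)$, and so $\Delta d(x)\le-\lambda$.
\end{proof}

\begin{lem}\label{sub}
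Let $F\subset A$ have locally finite perimeter and let $0\le h\le1$ be Lipschitz with compact support in $W\cap\{d<t_0\}$. If $\nabla^F$ denotes the tangential gradient on $\partial^*F$, then
\begin{equation}\label{cal}
\int h\,d\mu_F-\lambda\int_Fh+\int_F\nabla h\cdot\nabla d\ \ge\ \frac12\int h|\nabla^Fd|^2\,d\mu_F .
\end{equation}
Consequently
\begin{equation}\label{cal2}
J((1-h)\chi_F)-J(F)\le\int_F\big(|\nabla h|+\nabla h\cdot\nabla d\big)-\frac12\int h|\nabla^Fd|^2\,d\mu_F .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $h$ vanishes near $\sing M$. Across $\reg M$, continue $d$ as the signed distance, which is smooth and has Laplacian $-\lambda$ on $\reg M$. By Lemma \ref{lap}, the mollifications $d_\delta$ satisfy $|\nabla d_\delta|\le1$ and $\Delta d_\delta\le-\lambda+o(1)$ on $\overline A\cap\spt h$. Apply the divergence theorem to $h\nabla d_\delta$ on $F$ and use
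\[\nabla d_\delta\cdot\nu_F\le1-\tfrac12|\nabla^Fd_\delta|^2 .\]
As $\delta\to0$ the tangential gradients converge weakly on the rectifiable set $\partial^*F$, and \eqref{cal} follows.

In general, cover $\sing M\cap\spt h$ by finitely many balls with $\sum r_i^n$ arbitrarily small. Multiply $h$ by a cut--off $\eta$ that vanishes on these balls and satisfies $\int|\nabla\eta|\le L\sum r_i^n$, and pass to the limit. Inequality \eqref{cal2} follows from \eqref{cal} and $|D((1-h)\chi_F)|\le(1-h)\mu_F+\chi_F|\nabla h|$.
\end{proof}

We record two consequences. In both, $h=\psi\,\zeta(d)$, where $0\le\psi\le1$ belongs to $C^1_c(W)$ and $\zeta$ decreases linearly from $1$ to $0$ on an interval of length $\delta$.

First, let $0<t<t_0$ and suppose $F\setminus A^t\Subset W$. Take $\psi=1$ near $\overline{F\setminus A^t}$ and the interval $[t-\delta,t]$. The first integral in \eqref{cal2} vanishes, and $\delta\to0$ gives
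\begin{equation}\label{trunc}
J(F\cap A^t)\le J(F).
\end{equation}
Second, take $F=A$ and the interval $[t,t+\delta]$ with $t\ge0$. Then \eqref{cal} gives
\begin{equation}\label{layer}
\frac1\delta\int_{\{t<d<t+\delta\}}\psi\le\int\psi\,d\mu_A+L_\psi\,|W\cap\{0<d<t+\delta\}| .
\end{equation}
In particular $A^t$ has locally finite perimeter in $W$, and $\limsup_{t\to0}\int\psi\,d\mu_{A^t}\le\int\psi\,d\mu_A$.

So far we have only used that $A$ is critical. We now show that one--sided minimality is automatically strict.

\begin{lem}\label{strict}
If $F\subset A$, $G:=A\setminus F\Subset W$ and $J(F)\le J(A)$, then $F=A$.
\end{lem}

\begin{proof}
The set $F$ minimizes $J$ among subsets of $A$. In particular it is a two--sided minimizer in the open set $A$. We first show that $\Sigma=\partial F\cap A\subset\overline G$ is empty.

Take $\psi$ as above with $\psi=1$ near $\overline G$. For small $s>0$ let $h=\min\{1,(2\psi-d/s)_+\}$. Almost everywhere in $A\cap\{0<h<1\}$ we have $-s\nabla h=\nabla d-2s\nabla\psi$ and $|\nabla d|=1$, so that $|\nabla h|+\nabla h\cdot\nabla d\le Ls$. This region has volume at most $Ls$, by \eqref{layer} with $t=0$ and a larger cut--off. The left side of \eqref{cal2} is non--negative by minimality, and therefore
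\[\int_{\Sigma\cap\{d\le s\}}|\nabla^\Sigma d|^2\le Ls^2 .\]
Let $\zeta_s$ equal $0$ for $d\le s^2$, equal $1$ for $d\ge s$, and be affine in $\log d$ in between. It has compact support in $\Sigma$. Summing over dyadic ranges of $d$ gives
\[\int_\Sigma|\nabla^\Sigma\zeta_s|^2\le L/|\log s|\to0 .\]
If $\lambda\ne0$, the stability inequality and $|\II|^2\ge\lambda^2/n$ give $\cH^n(\Sigma)=0$. If $\lambda=0$, the same follows from the first variation formula with the vector field $\zeta_s x$. Hence $\Sigma=\emptyset$.

It follows that $F$ and $G$ are unions of components of $A$. Near a regular point of $M$, the set $A$ coincides with one of them, so $J(A)=J(F)+J(G)$. By \eqref{trunc}, the set $F'=F\cup(G\cap A^t)$ satisfies
\[J(F')\le J(F)+J(G\cap A^t)\le J(A).\]
The first part of the proof applies to $F'$, so $G\cap A^t$ is a union of components of $A$. It is relatively compact in $U$ and at positive distance from $M$, hence it is empty. Letting $t\to0$ gives $G=\emptyset$.
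\end{proof}

\subsection{A monotone family of obstacle minimizers}
For $0<t<t_0$, minimize $J$ in the class
\[\mathcal A_t=\{F\subset A\mid F=A^t\text{ outside }\Omega_t\}.\]
Minimizers exist by compactness and lower semi--continuity. By \eqref{submod} they are closed under intersection, so a minimizer $E_t$ of least volume is contained in all the others.

\begin{Prop}\label{family}
The sets $E_t$ have the following properties.
\begin{enumerate}
\item[(a)] $E_t\subset A^t$. Moreover $E_t$ is a critical one--sided minimizer in $\Omega$, and a two--sided minimizer in every ball $B\subset\Omega$ of diameter less than $t$ that meets $\partial E_t$.
\item[(b)] If $s<t$, then $E_t\subset E_s$ and $\dist(\partial E_t\cap\Omega,\partial E_s\cap\Omega)\ge t-s$.
\item[(c)] As $t\to0$, $\chi_{E_t}\to\chi_A$ in $L^1(\Omega)$, and $\partial E_t\to M$ as varifolds in $\Omega$.
\end{enumerate}
\end{Prop}

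\begin{proof}
(a) By \eqref{trunc}, $E_t\cap A^t$ is also a minimizer, so $E_t\subset A^t$. A ball $B$ as in the statement therefore lies in $A$, and the obstacle imposes no constraint there.

(b) Let $|e|\le t-s$ and $E=E_t+e$. Then $E\subset A^t+e\subset A^s$, so $E\cup E_s\in\mathcal A_s$. If $x\notin\Omega_t$, then $x+e\notin\Omega_s$. This shows that $(E\cap E_s)-e\in\mathcal A_t$. By \eqref{submod} and the minimality of $E_s$, the latter set is a minimizer in $\mathcal A_t$, so it contains $E_t$. Thus $E_t+e\subset E_s$ for all $|e|\le t-s$, which gives (b).

(c) As $t$ decreases to $0$, the sets $E_t$ increase to a set $E_0\subset A$ that agrees with $A$ outside $\overline\Omega$. Take $\psi=1$ on $\Omega_{2t_0}$ and put $J_\psi(F)=\int\psi\,d\mu_F-\lambda\int_F\psi$. By minimality and \eqref{layer},
\[J_\psi(E_t)\le J_\psi(A^t)\le J_\psi(A)+o(1).\]
Hence $J(E_0)\le J(A)$, and Lemma \ref{strict} gives $E_0=A$. The same inequality then shows that $\mu_{E_t}\rightharpoonup\mu_A$ in $\Omega$. Varifold convergence follows from Reshetnyak's continuity theorem.
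\end{proof}

\section{Tangent cones and generic regularity}\label{gen}

In this section we prove Theorem \ref{generic}. We may assume $n\ge7$.

\subsection{Minimizing cones}
Let $C=\partial K\subset\R^{n+1}$ be a non--flat area minimizing cone. Its regular part is connected \cite{BG}. Write $C=C_0\times\R^k$, where the \emph{spine} $\{0\}\times\R^k$ is the space of translations that preserve $C$. Then $C_0\subset\R^{m+1}$ with $m=n-k\ge7$. We write points as $X=(x,y)\in\R^{m+1}\times\R^k$ and put $r=|x|$.

Let $\mu$ be the bottom of the Dirichlet spectrum of $-\Delta-|\II|^2$ on the regular part of the link of $C_0$. Stability gives $\mu\ge-(m-2)^2/4$. Let $\gamma(C)$ be the smaller root of $\gamma(m-2-\gamma)=-\mu$. Zhu \cite{Zhu}, extending results of Simons, Wu and Perdomo, proved that $\mu\le-(m-1)$, with equality only if the link is a minimal product of two spheres. Hence
\begin{equation}\label{gam}
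\gamma(C)>1\ \text{ for all }m,\qquad\gamma(C)>\tfrac32\ \text{ if }m=8,\qquad\gamma(C)\ge2\ \text{ if }m=7 .
\end{equation}
For $m=7$, equality holds exactly when $C_0$ is congruent to one of the cones
\[Q_{\alpha,\beta}=\{(x',x'')\in\R^{\alpha+1}\times\R^{\beta+1}\mid\beta|x'|^2=\alpha|x''|^2\},\qquad\alpha+\beta=6 .\]
Since $Q_{1,5}$ is not minimizing \cite{Sim}, only $Q_{3,3}$ and $Q_{2,4}$ occur. In these two cases we call $C$ a \emph{quadratic cylinder}.

The Jacobi operator of a quadratic cylinder is
\[\partial_r^2+\tfrac6r\partial_r+\Delta_y+r^{-2}(\Delta_\Gamma+6),\]
where $\Gamma=S^\alpha(\sqrt{\alpha/6})\times S^\beta(\sqrt{\beta/6})$. The eigenvalues of $-\Delta_\Gamma-6$ are
\[\tfrac6\alpha i(i+\alpha-1)+\tfrac6\beta l(l+\beta-1)-6,\qquad i,l\ge0 .\]
The first three are $-6$, $0$ and $6$. Their eigenspaces consist of the constants, the normal components of translations, and the normal components of rotations. All other eigenvalues are at least $9$.

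There is an absolute constant $\delta_0>0$ such that $\gamma(C)\ge2+\delta_0$ if $m=7$ and $C$ is not a quadratic cylinder. Indeed, the links of non--flat minimizing cones in $\R^8$ form a smoothly compact family. If the claim failed, non--quadratic links would converge smoothly to some $\Gamma$. After optimal rotations and normalization, their graph functions would converge to an eigenfunction with eigenvalue $6$ that is orthogonal to the rotations, which is impossible. We fix
\[\epsilon=\min\{\delta_0/2,\,1/10\},\qquad\ell=n-10-\epsilon .\]

The next lemma is a version of an estimate of Simon; compare \cite{CMS2,CMSW}.

\begin{lem}\label{growth}
Let $0<\gamma<\gamma(C)$ and let $\mathcal K\subset\reg C$ be compact. There is $c>0$ such that every positive Jacobi field $w$ on $\reg C$ satisfies
\[\inf_{\theta\mathcal K}w\ge c\,\theta^{-\gamma}\sup_{\mathcal K}w\qquad\text{for }0<\theta\le1 .\]
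\end{lem}

\begin{proof}
Choose a smooth compact domain in the regular part of the link of $C_0$ whose first Dirichlet eigenvalue is at most $-\gamma(m-2-\gamma)$. Let $\psi\ge0$ be the eigenfunction and put $h(r,y)=r^\gamma\int w(r\omega,y)\psi(\omega)\,d\omega$. Integration by parts, in which the boundary term has a favorable sign, gives
\[h_{rr}+\frac{N-1}rh_r+\Delta_yh\le0,\qquad N=m-2\gamma>2 .\]
For this operator, $r^{2-N}$ is a solution and $1+kr^2-|y|^2$ is a subsolution. Compare $h+\delta r^{2-N}$ with a multiple of the subsolution on $\{0<r<1,\ |y|^2<1+k\}$ and let $\delta\to0$. This gives
\[h(\theta,0)\ge\frac1{1+k}\min_{|y|^2\le1+k}h(1,y).\]
The scale invariant Harnack inequality on the connected set $\reg C$ completes the proof.
\end{proof}

\subsection{Quadratic cylinders}
Let $C=Q_{\alpha,\beta}\times\R^k$ be a quadratic cylinder, so that $k=n-7$, and let $\nu$ be its unit normal. Put $u=\beta|x'|^2$, $v=\alpha|x''|^2$ and
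\[f=(u-v)\max\{u,v\}^{2/3}.\]
Sub--calibrations of this type appear in \cite{DPM,Liu2}. The function $f$ is $C^1$, homogeneous of degree $10/3$, and smooth off $C$. We have $|\nabla f|\sim r^{7/3}$ and $|f|\sim r^{7/3}\dist(\cdot,C)$.

\begin{lem}\label{barrier}
There is $c_0\in(0,1)$ with the following property. Let $\phi=\phi(y)>0$ be smooth and let $G=|f|-\phi$. At every point of $\{G=0\}$ where $r|\nabla\phi|+r^2|\nabla^2\phi|\le c_0\phi$, we have
\[\Div\frac{\nabla G}{|\nabla G|}\ge c_0\,\phi\,r^{-13/3}.\]
\end{lem}

\begin{proof}
We work in $\{u>v\}$ and allow $(\alpha,\beta)=(3,3),(2,4),(4,2)$, which covers both sides of both cones. Write
\[\mathcal N(G)=|\nabla G|^3\Div\frac{\nabla G}{|\nabla G|}=|\nabla G|^2\Delta G-\nabla^2G(\nabla G,\nabla G).\]
For a function $f$ of $u$ and $v$, the chain rule gives
\begin{align*}
\frac{\mathcal N(f)}{8\alpha\beta}={}&2uv\,(f_v^2f_{uu}-2f_uf_vf_{uv}+f_u^2f_{vv})\\
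&+\beta uf_u^3+(\beta+1)uf_u^2f_v+(\alpha+1)vf_uf_v^2+\alpha vf_v^3 .
\end{align*}
With $f=(u-v)u^{2/3}$ and $\tau=1-v/u\in(0,1]$, this becomes
\[\frac{\mathcal N(f)}{8\alpha\beta}=u^3\tau\Big(\frac19+\frac29(4\beta-3\alpha+5)\tau+\frac8{27}\beta\tau^2\Big).\]
All the coefficients are positive in the three cases, so $\mathcal N(f)\ge cfr^{8/3}$. Next,
\[\mathcal N(G)-\mathcal N(f)=|\nabla\phi|^2\Delta f-|\nabla G|^2\Delta\phi+\nabla^2\phi(\nabla\phi,\nabla\phi).\]
Since $\phi=f\le Lr^{10/3}$ and $|\nabla^2f|\le Lr^{4/3}$, this difference is at most $Lc_0\phi r^{8/3}$ in absolute value. Also $|\nabla G|\sim r^{7/3}$. The lemma follows for small $c_0$.
\end{proof}

\begin{lem}\label{expand}
Let $w$ be a Jacobi field on $\reg C\cap B_7$ with $|w|\le r^{-7/3}$. Then in $B_5$
\[w=r^{-2}a+b\cdot\nu+(Rx)\cdot\nu+w^\perp,\qquad|w^\perp|\le Lr^{4/3}.\]
The four terms are orthogonal on each copy of $\Gamma$. The coefficients $a\in\R$, $b\in\R^8$ and $R\in\mathfrak{so}(8)$ are smooth functions of $(r,y)$, even in $r$, with $C^4$ norms at most $L$. The function $a$ is harmonic when $r$ is read as the radial variable of $\R^3$.

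If $\hat w$ is another such field, with leading coefficient $\hat a$, and $w-\hat w$ has a sign, then for $|y|\le1$
\begin{equation}\label{harn}
\|a-\hat a\|_{C^2(B_5)}+\sup_{B_5}r^2|w-\hat w|\le L\,|a(0,y)-\hat a(0,y)| .
\end{equation}
\end{lem}

\begin{proof}
Project $w$ onto the first three eigenspaces on $\Gamma$. The coefficients $a,b,R$ are harmonic off the axis in $\R^3\times\R^k$, $\R^7\times\R^k$ and $\R^9\times\R^k$ respectively. They are $O(r^{-1/3})$, $O(r^{-7/3})$ and $O(r^{-10/3})$, so the axis is removable in each case.

Where it is positive, the function $h(r,y)=\|w^\perp(r\,\cdot,y)\|_{L^2(\Gamma)}$ is a subsolution of
\[\mathcal L=\partial_r^2+\tfrac6r\partial_r+\Delta_y-9r^{-2}.\]
For $r\le1$ we have $\mathcal Lr^{4/3}=-\frac59r^{-2/3}$ and $\mathcal Lr^{-5/2}<0$, and
\[\mathcal L(r^{-5/2}|y|^4)\le-15r^{-9/2}|y|^4+Lr^{-5/2}|y|^2\le Lr^{-2/3}.\]
So for large $L_1$ and any $\delta>0$, the function $L_1r^{4/3}+r^{-5/2}(|y-y_0|^4+\delta)$ is a supersolution on $\{0<r<1,\ |y-y_0|<1\}$. A fixed multiple of it dominates $h$ on the boundary and near $r=0$. Letting $\delta\to0$ gives $h(r,y_0)\le Lr^{4/3}$, and interior estimates give the pointwise bound.

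Finally, $r^{-2}(a-\hat a)$ is the mean of $w-\hat w$ over $\Gamma$. Thus \eqref{harn} follows from the Harnack inequalities on $\R^{3+k}$ and on $\reg C$.
\end{proof}

\subsection{The covering argument}
Let $E_t$ be as in Theorem \ref{generic}. A singular point $p$ of a leaf lies on exactly one leaf. We denote its parameter by $t_p$ and write $E_p$, $M_p$ for $E_{t_p}$, $M_{t_p}$. The ratio
\[\Theta(p,\rho)=\exp(|\lambda|\rho)\,\frac{\cH^n(M_p\cap B_\rho(p))}{\omega_n\rho^n}\]
decreases to the density $\Theta(p)>1$ as $\rho\to0$. We call the densities of $Q_{3,3}$ and $Q_{2,4}$ \emph{exceptional}.

Given $\Theta_0>1$, $0<\eta<1/10$ and $0<\rho_0\le1$, let $\mathcal S(\Theta_0,\eta,\rho_0)$ be the set of singular points $p$ with
\[B_{\rho_0}(p)\subset\Omega,\qquad\Theta_0-\eta\le\Theta(p)\le\Theta(p,\rho_0)\le\Theta_0+\eta .\]
If $\Theta_0$ is exceptional, we require in addition that $\Theta(p)=\Theta_0$. A \emph{cell} is a pair $(S,\rho)$ with $\emptyset\ne S\subset\mathcal S(\Theta_0,\eta,\rho_0)$, $\rho>0$ and $\diam S\le\rho\le\eta\rho_0$.

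For $p,q\in S$, let $\sep(p,q;\rho)$ be the least $\delta$ such that $\dist(\cdot,M_q)\le\delta$ on at least half of $M_p\cap B_\rho(p)$, measured by $\cH^n$. Then $|t_p-t_q|\le\sep(p,q;\rho)\le2\rho$. Define
\begin{align*}
\kappa(S,\rho)&=\sup\Big\{\frac{\rho\,|t_p-t_q|}{\sep(p,q;\rho)}\ \Big|\ p,q\in S,\ t_p\ne t_q\Big\},\\
e(S,\rho)&=\min\Big\{1,\ \rho^{1/2}+\inf_{f,T}\ \sup_{p\in S}\ \sup_{M_p\cap B_{10\rho}(p)}\rho^{-10/3}|f\circ T|\Big\},\\
\Phi(S,\rho)&=\kappa(S,\rho)\,e(S,\rho)\,\rho^{\ell},
\end{align*}
with $\sup\emptyset=0$. The infimum is over the two functions $f$ of the previous subsection and over the isometries $T$ of $\R^{n+1}$ for which $T(S)$ meets $\{r\le\rho\}$. Thus $\kappa$ converts distances between leaves into differences of parameters. The excess $e$ measures how close all the leaves of the cell are to a single quadratic cylinder.

\begin{Prop}\label{cover}
For every $\Theta_0>1$ there is $\eta>0$ such that, for every $\rho_0$, every cell $(S,\rho)$ satisfies:
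\begin{enumerate}
\item[(a)] $\diam\{t_p\mid p\in S\}\le\eta^{-1}\kappa(S,\rho)\,e(S,\rho)$;
\item[(b)] there are finitely many cells $(S_i,\rho_i)$ with $S=\bigcup S_i$, $\rho_i\le\rho/2$ and $\sum_i\Phi(S_i,\rho_i)\le\frac12\Phi(S,\rho)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that (a) or (b) fails for cells $(S_j,\rho_j)$ belonging to $\eta_j\to0$. Write $\kappa_j,e_j,\Phi_j$ for their quantities. We pass to subsequences freely. Choose $o_j\in S_j$, move it to the origin and dilate by $\rho_j^{-1}$, keeping the names of points and leaves. The leaves now have mean curvature $\lambda_j=\lambda\rho_j$, and $|\lambda_j|\le|\lambda|e_j^2$. A \emph{subcell of size $\theta$} is a cell $(S',\theta\rho_j)$ with $S'\subset S_j$. Below, $L$ may depend on the sequence, but not on $j$ or $\theta$.

\step1 \emph{All the leaves converge to one cone.}
By the pinching of the density ratios, $E_{o_j}$ converges to a minimizing cone $K$. Its boundary $C$ has density $\Theta_0$ and so is not flat. Let $p_j\in S_j$ with $p_j\to p$. Then $E_{p_j}$ converges to a minimizing cone $K'$ with vertex $p$, and one of $K,K'$ contains the other. The same is true of $K$ and $K'-p$, which is the blow--down of $K'$.

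By Simon's maximum principle \cite{Si87}, nested minimizing boundaries coincide near any common point. Hence $K'=K+p$. Scaling shows that $K$ and $K+\tau p$ are nested in the same way for all $\tau>0$, so the bounded Jacobi field $p\cdot\nu$ has a sign. By Lemma \ref{growth} it cannot be nowhere zero, so it vanishes identically. Thus $p$ lies on the spine and $K'=K$.

Consequently $S_j$ approaches the spine, and the leaves $M_p$, $p\in S_j$, converge to $C$ uniformly in $p$. The convergence is smooth, with multiplicity--1, on compact subsets of $\reg C$.

\step2 \emph{Separation.}
Fix $0<\gamma<\gamma(C)$. We claim that for each $\theta\in(0,1)$ and all large $j$, every subcell of size $\theta$ satisfies
\begin{equation}\label{kap}
\kappa(S',\theta\rho_j)\le L\theta^{1+\gamma}\kappa_j .
\end{equation}
Let $p_j,q_j\in S_j$ lie on different leaves, and translate $p_j$ to the origin. Over compact subsets of $\reg C$ the two leaves are disjoint graphs that solve the same equation. By the Harnack inequality, a normalization of $\dist(\cdot,M_{q_j})$ on $M_{p_j}$ converges locally uniformly to a positive Jacobi field $w$ on $\reg C$.

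Fix a compact set $\mathcal K\subset\reg C\cap B_1$ that contains more than half of the area of $C\cap B_1$. After normalization, the separation at scale $1$ is asymptotically at most $\sup_{\mathcal K}w$. At scale $\theta$ it is asymptotically at least $\inf_{\theta\mathcal K}w$. By Lemma \ref{growth}, the second separation is at least $c\theta^{-\gamma}$ times the first for large $j$. Since $p_j,q_j$ were arbitrary, \eqref{kap} follows.

\step3 \emph{The case $\liminf e_j>0$.}
Here (a) holds for large $j$, because $\sep\le2\rho$. By Step 1, $C$ is not a quadratic cylinder, since otherwise $e_j\to0$. Cover $S_j$ by at most $L\theta^{-k}$ subcells of size $\theta$. Each has excess at most $1\le Le_j$. By \eqref{kap}, the sum of their values of $\Phi$ is at most
\[L\theta^{1+\gamma+\ell-k}\Phi_j=L\theta^{\gamma+m-9-\epsilon}\Phi_j .\]
By \eqref{gam} and the choice of $\epsilon$, the exponent is positive for $\gamma$ close to $\gamma(C)$. A small $\theta$ then gives (b) for large $j$, a contradiction.

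\step4 \emph{Linearization when $e_j\to0$.}
Choose $f$ and isometries that nearly realize the infimum in $e_j$. Up to translations along the spine, the isometries converge. So near the origin $C$ is contained in a quadratic cylinder $C'$. The origin is singular for $C$, so it lies on the spine of $C'$. Homogeneity and the constancy theorem give $C=C'$. Using these isometries as coordinates, we have $C=Q_{\alpha,\beta}\times\R^k$, $o_j\to0$, and
\[|f|\le e_j\quad\text{on }M_p\cap B_8\ \text{ for all }p\in S_j .\]
Moreover $\Theta_0$ is exceptional, so $\Theta(p)=\Theta_0$ for all $p\in S_j$.

The set $\{|f|>e_j\}\cap B_8$ has two components, and $E_p$ agrees with $K$ on both. Where $r\ge Le_j^{3/10}$, the distance from $M_p$ to $C$ is a small multiple of $r$. By De Giorgi's theorem and Schauder estimates, in this part of $B_7$ the leaf $M_p$ is the normal graph over $C$ of a function $w_p$ with
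\begin{equation}\label{graph}
|w_p|+r|\nabla w_p|+r^2|\nabla^2w_p|\le Le_jr^{-7/3}.
\end{equation}
In particular the separations at scale $1$ are at most $Le_j$, and (a) holds for large $j$. It remains to prove (b).

By the Arzel\`a--Ascoli theorem, the sets $\{(p,w_p/e_j)\mid p\in S_j\}$ subconverge in the Hausdorff sense in $\R^{n+1}\times C^1_{\rm loc}(\reg C\cap B_7)$. The limit is a compact set $\mathcal W$ of pairs $(y,w)$, where $y$ stands for the point $(0,y)$ of the spine and $|y|\le1$. Since $\lambda_j/e_j\to0$, each $w$ is a Jacobi field with $|w|\le Lr^{-7/3}$. Lemma \ref{expand} applies, and in particular $|w|\le Lr^{-2}$ in $B_5$. Any two of these fields are ordered, because distinct leaves are disjoint.

\step5 \emph{Non--concentration.}
We claim that for small $r_0>0$, all large $j$ and all $p\in S_j$,
\begin{equation}\label{noncon}
|f|\le Lr_0^{1/3}e_j\quad\text{on }M_p\cap B_3\cap\{r\le r_0\},
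\end{equation}
with $L$ independent of $r_0$. On $M_p\cap B_5\cap\{r=r_0\}$ this bound follows from $|w|\le Lr^{-2}$.

Let $|y_0|\le3$, $\delta=3r_0/c_0$ and $\phi=\delta^2+|y-y_0|^2$. For $r\le r_0$, every positive multiple of $\phi$ satisfies the hypothesis of Lemma \ref{barrier}. Let $\sigma$ be the maximum of $|f|/\phi$ on $M_p\cap\{r\le r_0,\ |y-y_0|\le1\}$.

Suppose $\sigma\ge e_j$. The maximum is not attained on $|y-y_0|=1$, where $|f|/\phi<e_j$. It is not attained in the interior either. Indeed, the hypersurface $\{|f|=\sigma\phi\}$ has mean curvature at least $c_0\delta^2e_j>|\lambda_j|$ towards $M_p$, so (MP) forbids contact. Hence the maximum is attained on $r=r_0$.

In all cases $\sigma\le\max\{e_j,\,L\delta^{-2}r_0^{1/3}e_j\}$. At $y=y_0$ we have $|f|\le\sigma\delta^2$, which proves \eqref{noncon}.

\step6 \emph{If $(y,w)\in\mathcal W$, the coefficient $a$ of $w$ vanishes at $(0,y)$ together with its first and second derivatives.}
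Let $p_j=(\xi_j,y_j)\in S_j$ converge to $(0,y)$, with $w_{p_j}/e_j\to w$. Put $\tilde e_j=e_j+|\xi_j|$ and $\tilde M_j=M_{p_j}-p_j$. Then $|f|\le L\tilde e_j$ on $\tilde M_j\cap B_3$. So in $B_2$ the graphical description \eqref{graph} holds for $\tilde M_j$, with $\tilde e_j$ in place of $e_j$ and a graph function $\tilde w_j$.

The part of $\tilde M_j\cap B_1$ in $\{r\le L\tilde e_j^{3/10}\}$ has area at most $L\tilde e_j^{21/10}$, by the density upper bound. The rest is a graph over a subset of $C\cap B_1$. Since $C$ is minimal, its Jacobian is $1+O(\tilde e_j^2r^{-20/3})$. As $\int_0^1r^{-20/3}r^6\,dr<\infty$, we obtain
\[\cH^n(\tilde M_j\cap B_1)\le\cH^n(C\cap B_1)+L\tilde e_j^2 .\]
The density of $\tilde M_j$ at the origin is exactly that of $C$. The monotonicity formula therefore gives
\[\int_{\tilde M_j\cap B_1}\frac{|X^\perp|^2}{|X|^{n+2}}\le L\tilde e_j^2+L|\lambda_j|\le L\tilde e_j^2 ,\]
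where $X^\perp$ is the component of $X$ normal to $\tilde M_j$.

Let $\sigma=\lim e_j/\tilde e_j$ and $\xi=\lim\xi_j/\tilde e_j$, so that $\sigma+|\xi|=1$. Then $\tilde w_j/\tilde e_j$ converges to $\tilde w=\sigma w(\cdot+(0,y))-\xi\cdot\nu$. By Fatou's lemma,
\[\int_{C\cap B_1}\frac{|\tilde w-X\cdot\nabla\tilde w|^2}{|X|^{n+2}}<\infty .\]
By orthogonality, the same holds for each of the four components of $\tilde w$. The integral diverges for a component whose leading Taylor term is homogeneous of degree less than $1$. For the second component this gives $\sigma b(0,y)=\xi$, and hence $\sigma>0$. For the first component it then gives the claim.

\step7 \emph{Decay of the excess.}
Fix $(y,w)\in\mathcal W$ and put $g=a(0,\cdot)$ and $\Lambda=|\nabla^3g(y)|\le L$. Since $a$ is harmonic and even in $r$, its cubic Taylor term at $(0,y)$ is $P-\frac{r^2}6\Delta P$, where $P$ is the cubic Taylor term of $g$. By Step 6,
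\begin{equation}\label{asmall}
|a|\le L(\Lambda\theta^3+\theta^4)\quad\text{on }B_{11\theta}((0,y)).
\end{equation}
Let $(\hat y,\hat w)$ be any element of $\mathcal W$. Apply \eqref{harn} at $\hat y$, and Step 6 to $\hat w$. This gives
\begin{equation}\label{two}
|\nabla^2g(\hat y)|+\sup_{B_5}r^2|w-\hat w|\le L|g(\hat y)| .
\end{equation}

We claim that for small $\theta$ and large $j$, every subcell of size $\theta$ with $S'\subset B_{\theta/2}((0,y))$ satisfies
\begin{equation}\label{decay}
e(S',\theta\rho_j)\le L(\Lambda+\theta^{1/3})\,e_j .
\end{equation}
In Lemma \ref{expand}, replace $b$ by its affine Taylor polynomial at $(0,y)$ and $R$ by its value there. The resulting two terms form the normal component of a Killing field $Z$ of $\R^{n+1}$ with bounded coefficients, and the error is $O(\theta^2)$ on $B_{11\theta}((0,y))$. If $|\hat y-y|\le\theta$, then \eqref{asmall} and \eqref{two} give, on that ball,
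\[r^{7/3}|\hat w-Z\cdot\nu|\le Lr^{1/3}(\Lambda\theta^3+\theta^4)+Lr^{7/3}\theta^{4/3}\le L\theta^{10/3}(\Lambda+\theta^{1/3}).\]

Let $T_j=\exp(-e_jZ)$ and let $p_j\in S_j\cap B_{\theta/2}((0,y))$. On $M_{p_j}\cap\{r\ge r_0\}$, the functions $|f\circ T_j|/e_j$ subconverge uniformly to $|\nabla f|\,|\hat w-Z\cdot\nu|$ for some such $\hat w$. On $M_{p_j}\cap\{r\le r_0\}$ they are at most $Lr_0^{1/3}$, by \eqref{noncon}. Choose $r_0$ small in terms of $\theta$. Since also $(\theta\rho_j)^{1/2}\le\theta^{1/2}e_j$, we obtain \eqref{decay}.

\step8 \emph{The covering.}
Take $\gamma=2-\epsilon$ in \eqref{kap}, so that $1+\gamma+\ell=k-2\epsilon$. A subcell as in \eqref{decay} then satisfies
\[\Phi(S',\theta\rho_j)\le L\theta^{k-2\epsilon}(\Lambda+\theta^{1/3})\,\Phi_j .\]
Let $Y\subset\R^k$ be the projection of $\mathcal W$. Cover $Y$ by at most $L\theta^{-k}$ balls $B_{\theta/4}(y_i)$ with $(y_i,w_i)\in\mathcal W$, and let $g_i,\Lambda_i$ be as in Step 7.

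If $\Lambda_i\le\theta^{1/3}$, which is always the case when $k=0$, we use the subcell $S_j\cap B_{\theta/2}((0,y_i))$ of size $\theta$. Together these subcells contribute at most $L\theta^{1/3-2\epsilon}\Phi_j$.

Suppose that $\Lambda_i>\theta^{1/3}$ and let $\hat y\in Y\cap B_{\theta/4}(y_i)$. By \eqref{two}, $|\nabla^2g_i(\hat y)|\le L\theta^3$. Since $\nabla^2g_i(y_i)=0$, Taylor's formula gives
\[|\nabla^3g_i(y_i)[\hat y-y_i]|\le L\theta^2 .\]
So $Y\cap B_{\theta/4}(y_i)$ lies within $L\theta^{5/3}$ of a hyperplane of $\R^k$. Cover it by at most $L\theta^{-2(k-1)/3}$ balls of radius $\theta^{5/3}/4$ centered on $Y$, and use the corresponding subcells of size $\theta^{5/3}$. Over all such $i$, these contribute at most
\[L\,\theta^{-k}\,\theta^{-2(k-1)/3}\,\theta^{5(k-2\epsilon)/3}\,\Phi_j=L\theta^{(2-10\epsilon)/3}\Phi_j .\]
Both exponents are positive. Fix $\theta$ so small that the total is at most $\Phi_j/2$. For large $j$ the chosen subcells cover $S_j$, so (b) holds. This contradiction completes the proof.
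\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Countably many of the sets $\mathcal S(\Theta_0,\eta(\Theta_0),\rho_0)$ contain all singular points of all leaves, and each of them is a countable union of cells. So it is enough to consider one cell $(S,\rho)$.

Applying Proposition \ref{cover}(b) $l$ times covers $S$ by cells $(S_i,\rho_i)$ with $\rho_i\le2^{-l}$ and $\sum_i\Phi(S_i,\rho_i)\le2^{-l}\Phi(S,\rho)$. Let $I_i$ be the smallest closed interval containing $\{t_p\mid p\in S_i\}$, and put $N_l=\sum_i\rho_i^\ell\chi_{I_i}$. By Proposition \ref{cover}(a), $\int N_l\,dt\le L2^{-l}$. Hence $N_l(t)\to0$ for almost every $t$.

The set $S\cap M_t$ is covered by those $S_i$ for which $t\in I_i$. If $n\ge11$, then $\ell>0$ and we get $\cH^\ell(S\cap M_t)=0$. If $n\le10$, then $\rho_i^\ell\ge1$ and we get $S\cap M_t=\emptyset$.
\end{proof}

\section{Smooth approximation}

We return to the sets $E_t$ of Proposition \ref{family}. Part (iii) of Theorem \ref{main} uses the blow--up argument of \cite{HS,BL,Le} and two known results.
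\begin{itemize}
\item Sheeting \cite{BCW}: a smoothly embedded stable CMC hypersurface in $B_1$, with bounded area and mean curvature, has bounded curvature in $B_{1/2}$ if it lies in a sufficiently thin slab.
\item The one--sided foliation \cite[Theorem 3.1]{Liu}: let $C=\partial K$ be a regular minimal cone with $K$ a one--sided perimeter minimizer. If a non--empty set $O\subset K$ minimizes perimeter among subsets of $K$, then $\partial O$ equals $C$ or is smooth. (If $C$ is a hyperplane, $\partial O$ is a hyperplane by monotonicity.)
\end{itemize}

\begin{Prop}\label{regular}
Let $p\in\Omega$ be an isolated singular point of $M$ at which every varifold tangent is supported on a regular cone. Then $\partial E_t$ is smooth in a fixed neighborhood of $p$ for all small $t$.
\end{Prop}

\begin{proof}
Take $p=0$. Suppose that there are $t_j\to0$ and singular points $q_j\to0$ of $\partial E_{t_j}$. Since $q_j\in A$, we have $q_j\ne0$. Dilate by $|q_j|^{-1}$, so that $q_j\to q$ with $|q|=1$ along a subsequence. The dilations of $M$ subconverge to a varifold supported on a regular cone $C$. The link of $C$ is connected, so $C$ has exactly two sides.

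The hypersurface $\reg M$ is stable. Indeed, one--sided minimality gives the stability inequality for non--negative test functions, and hence for all of them. By sheeting, on annuli that exhaust $\R^{n+1}\setminus\{0\}$ the dilations of $M$ consist of disjoint graphs converging smoothly to $C$. The thin region between two consecutive graphs is not in $A$, since removing a piece of it would decrease $J$. So in these annuli $A$ consists of one or two regions with disjoint closures, each converging smoothly to a side of $C$.

Let $A_j'$ be the region containing $q_j$ and let $K$ be its limit. Both $A_j'$ and $E_{t_j}\cap A_j'$ minimize the rescaled functional among subsets of $A_j'$. The obstacles converge smoothly, so these sets are uniformly almost minimizing on compact subsets of $\R^{n+1}\setminus\{0\}$. Their limits $K$ and $O\subset K$ minimize perimeter among subsets of $K$. This holds first away from the origin, and then everywhere, because removing $B_\delta$ costs $O(\delta^n)$. By De Giorgi's theorem, $q$ is a singular point of $\partial O$. This contradicts the foliation theorem.
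\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{family} in an open set $\Omega'$ with $\Omega\Subset\Omega'\Subset U$. Let $\tau>0$ and let $B\subset\Omega'$ be a ball of diameter less than $\tau$. The sets $E_t$ with $t>\tau$ and $\partial E_t\cap B\ne\emptyset$ satisfy the hypotheses of Theorem \ref{generic} in $B$. Using countably many $\tau$ and $B$, we see that $\partial E_t$ has the regularity stated in (ii) for almost every $t$.

Choose such values $t_j\searrow0$ and put $A_j=E_{t_j}$. Then (i) follows from Proposition \ref{family} and Allard's theorem. By monotonicity and Allard's theorem, singular points of $\partial A_j$ in $\Omega$ can accumulate only on $\sing M\cap\overline\Omega$. Under the hypothesis of (iii), Proposition \ref{regular} rules this out, and we discard finitely many terms of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
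On $\R^4\times\R^4$ put $s=(|x'|+|x''|)/\sqrt2$ and $z=(|x'|-|x''|)/\sqrt2$, so that $Q_{3,3}=\{z=0\}$. The boundary $\Sigma$ of $A_+=\{z>w(s)\}$ has inward mean curvature $\lambda$ exactly when
\[\frac{w''}{(1+w'^2)^{3/2}}+\frac{6(sw'+w)}{(s^2-w^2)\sqrt{1+w'^2}}=\lambda .\]
With $w=s^2g$ and $D=s\,\partial_s$, this equation takes the form
\[(D+4)(D+5)g=\lambda+s^2N(s,g,Dg),\]
where $N$ is smooth. For $i=4,5$, the operator $D+i$ has the bounded inverse $\varphi\mapsto s^{-i}\int_0^s\sigma^{i-1}\varphi\,d\sigma$ on bounded functions. The contraction principle gives a solution $g=\lambda/20+O(s^2)$ on a short interval $(0,s_0)$, and all the derivatives $D^ig$ are bounded. In particular $w>0$ near $0$.

Let $A_-$ be the image of $A_+$ under $(x',x'')\mapsto(x'',x')$, and let $A=A_+\cup A_-$ in a small ball. The closures of $A_\pm$ meet only at the origin. A cut--off at the origin shows that $A$ is critical. Its varifold tangent there is $Q_{3,3}$ with multiplicity--2.

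To prove one--sided minimality we transplant the sub--calibration of Lemma \ref{barrier}, in the spirit of \cite{HS}. Let $\chi$ be a cut--off supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. The map $(s,z)\mapsto(s,z-w(s)\chi(z/s))$ induces a diffeomorphism $\Psi$ of punctured neighborhoods of the origin. It takes $A_+$ to $\{z>0\}$ and satisfies $|\nabla^i(\Psi-\mathrm{id})|\le L_ir^{2-i}$. On $\overline{A_+}\setminus\{0\}$ define
\[\xi=\frac{\nabla(f\circ\Psi)}{|\nabla(f\circ\Psi)|},\qquad H=\Big(\Div\frac{\nabla f}{|\nabla f|}\Big)\circ\Psi .\]
On $\Sigma$ we have $\xi=\nu_A$ and $\Div\xi-H=-\lambda$. By scaling, $|\nabla(\Div\xi-H)|\le L/r$. By Lemma \ref{barrier} with constant $\phi$, we have $H\ge c\,r^{-2}\dist(\cdot,\Sigma)$. Therefore, in a small ball $B$,
\[\Div\xi\ge-\lambda+\Big(\frac c{r^2}-\frac Lr\Big)\dist(\cdot,\Sigma)\ge-\lambda .\]
Extend $\xi$ to $\overline{A_-}\setminus\{0\}$ by symmetry. If $F\subset A$ and $A\setminus F\Subset B$, the divergence theorem, with a cut--off at the origin, gives
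\[\Per_B(F)-\Per_B(A)\ge\int_{A\setminus F}\Div\xi\ge-\lambda|A\setminus F| .\]
This is the inequality $J(F)\ge J(A)$.
\end{proof}

\begin{rem}
By slicing, the product of a critical one--sided minimizer with $\R^k$ is again one. For $k\le3$, the products of the set in Theorem \ref{example} with $\R^k$ are covered by Theorem \ref{main}(ii). They have a $k$--dimensional singular set, along which the tangent cones have multiplicity--2.
\end{rem}

\begin{rem}\label{twelve}
The dimension restriction comes only from Theorem \ref{generic}. To obtain smooth leaves, Step 3 of Proposition \ref{cover} needs $1+\gamma(C)>k$. In $\R^{11}$ this fails only for quadratic cylinders, where equality holds. In $\R^{12}$ it fails for every cone with a $4$--dimensional spine, and for some cones with a $3$--dimensional spine. The cross--sections of these cones have not been classified, and Steps 4--8 do not apply to them; compare the discussion in \cite{CMSW}.
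\end{rem}

\end{document}
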